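\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{im}
\newcommand{\field}{{\bf k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}

\title{Families of stresses and the lower bound theorem\\ for centrally symmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1987, Stanley proved that every centrally symmetric simplicial $d$-polytope satisfies $g_j\geq\binom dj-\binom d{j-1}$ for $1\le j\le d/2$. We show that this bound holds for all centrally symmetric $\Z/2\Z$-homology spheres up to the absolute constant $2/5$ when $j<d/2$, and up to a factor of order $d^2$ when $j=d/2$. The proofs apply Smith theory to a family of stress complexes parametrized by a projective space.
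\end{abstract}

\section{Introduction}

The subject of this paper is how small the $g$-numbers of a centrally symmetric sphere can be. By a \emph{sphere} we always mean a simplicial $\Z/2\Z$-homology sphere.

A simplicial complex is \emph{centrally symmetric}, or \emph{cs}, if it comes with a simplicial involution that fixes no non-empty face. The basic example is the boundary of the $d$-dimensional cross-polytope, whose $j$-th $g$-number is
\[
b_j:=\binom dj-\binom d{j-1}=\frac{d+1-2j}{d+1}\binom{d+1}{j}.
\]
Stanley \cite{Stanley87} showed that no cs polytope has a smaller one.

\begin{theorem}
If $\Delta$ is the boundary complex of a cs simplicial $d$-polytope, then $g_j(\Delta)\ge b_j$ for $1\le j\le d/2$.
\end{theorem}

Novik and Zheng \cite{NZ} used stress spaces to prove that equality in one degree forces equality in all higher degrees. Since then, the $g$-theorem has been extended from polytopes to spheres \cite{Adi,PP,APP,KX}, and it is natural to expect the same of Stanley's theorem.

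\begin{conjecture}\label{conj}
Every cs $(d-1)$-sphere $\Delta$ satisfies $g_j(\Delta)\ge b_j$ for $1\le j\le d/2$.
\end{conjecture}

The case $j=1$ is immediate. The case $j=2$ was posed by Klee, Nevo, Novik, and Zheng \cite{KNNZ} and proved by Cruickshank, Jackson, and Tanigawa \cite{CJT}; Shi and Wang \cite{SW} determined when equality holds. These proofs rest on the rigidity of graphs and do not reach $j\geq 3$. Stanley's argument does not carry over either. It needs the Lefschetz property for parameters that respect the involution, whereas the Lefschetz theorems for spheres concern generic parameters.

Our first result gives the conjectured bound, up to an absolute constant, in every degree below the middle.

\begin{theorem}\label{thm:below}
Let $\Delta$ be a cs $(d-1)$-sphere and let $1\le j<d/2$. Then
\[
g_j(\Delta)\ \ge\ \frac25\left(\binom dj-\binom d{j-1}\right).
\]
The factor $2/5$ may be replaced by $1/2$ if $d$ is odd, by $1$ if $d=2j+1$, and by $1-O(j/d)$ in general.
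\end{theorem}

The middle degree needs a further argument. Here $b_k$ is the Catalan number $\frac1{2k+1}\binom{2k+1}{k}$, and we lose a polynomial factor.

\begin{theorem}\label{thm:middle}
Let $\Delta$ be a cs $(2k-1)$-sphere, $k\ge1$. Then
\[
g_k(\Delta)\ \ge\ \frac{1}{k^3+k^2+1}\binom{2k+1}{k}.
\]
\end{theorem}

Thus the minimum of $g_j$ over cs $(d-1)$-spheres has order $b_j$, uniformly for $j<d/2$, and the minimum of the middle $g$-number is $4^k/k^{O(1)}$. We do not prove Conjecture \ref{conj} itself. Section 4 ends with a comment on what is missing.

The idea is to avoid proving a Lefschetz theorem at symmetric parameters. We place the stress complex of degree $a=\lceil d/2\rceil$ in a linear family over $\PP^{a-j}$. The general member of the family is generic, and the involution of $\Delta$ lifts to a reflection of $\PP^{a-j}$. Global sections then form a complex whose Euler characteristic is a multiple of $g_j$. The members at which the Lefschetz property fails lie in a hypersurface, and this is enough to concentrate the homology of the complex in a single degree. Smith's inequality bounds that homology from below. Smith theory was applied to face numbers earlier by Novik \cite{Novik}, and taking sections of Koszul complexes on products of projective spaces is a device familiar from Eisenbud and Schreyer \cite{ES}. Section 2 collects the tools, Section 3 constructs the family, and Section 4 completes the proofs.

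\section{Setting the stage}

Throughout, $\field$ is an algebraically closed field of characteristic $2$. The \emph{size} of a face is its number of vertices, and $f_{l-1}$ is the number of faces of size $l$. A complex $\Delta$ of dimension $d-1$ is a \emph{sphere} if the link of each face $\sigma$, including $\sigma=\emptyset$, has the $\Z/2\Z$-homology of the $(d-1-|\sigma|)$-dimensional sphere. We write $V$ for the vertex set and put $g_i=h_i-h_{i-1}$ for all $0\le i\le d$, so that
\begin{equation}\label{eq:g}
g_i=\sum_{l=0}^i(-1)^{i-l}\binom{d+1-l}{i-l}f_{l-1}.
\end{equation}
Spheres satisfy $h_i=h_{d-i}$. In a cs complex we denote the antipodes of $v$ and $\sigma$ by $-v$ and $-\sigma$; no face contains both $v$ and $-v$. We refer to \cite{Stanley96} for background.

Let $R$ be a commutative $\field$-algebra and let $p=(p_v)_{v\in V}$ be elements of $R$. Define a chain complex $K(\Delta,p)$ by
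\[
K_l(\Delta,p)=\bigoplus_{\sigma\in\Delta,\ |\sigma|=l}R\,e_\sigma,\qquad
\partial e_\sigma=\sum_{v\in\sigma}p_v\,e_{\sigma\setminus v}.
\]
For the full simplex on a face $\tau$ this is the Koszul complex $K(\tau,p)$ of $(p_v)_{v\in\tau}$, and its zeroth homology is $R_\tau:=R/(p_v:v\in\tau)$. If $R$ is graded or bigraded and the $p_v$ are homogeneous, we set $\deg e_\sigma=\sum_{v\in\sigma}\deg p_v$. We write $K(\Delta,p)_\delta$ for the subcomplex in degree $\delta$.

The main example is $R=S=\field[z_1,\dots,z_m]$ with all $p_v\in S_1$; such a $p$ is a \emph{configuration}. The space $H_a(K(\Delta,p)_a)$ consists of the functions $\omega$ on faces of size $a$ with
\[
\sum_{v\in\lk(\tau)}\omega(\tau\cup v)\,p_v=0\qquad\text{for every face $\tau$ of size $a-1$}.
\]
We call these functions \emph{$a$-stresses}. They are the exterior counterparts of Lee's stresses \cite{Lee}, and for $a=2$ they are the dependencies in Kalai's hyperconnectivity matroid \cite{Kalai}. If $m=d+2-a$, then by \eqref{eq:g},
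\begin{equation}\label{eq:euler}
\sum_l(-1)^{a-l}\dim H_l(K(\Delta,p)_a)=g_a.
\end{equation}

A face $\tau$ \emph{spans} if $(p_v)_{v\in\tau}$ spans $S_1$. The homology of $K(\tau,p)$ is then an exterior algebra on $|\tau|-m$ generators of degree one. Hence
\begin{equation}\label{eq:span}
K(\tau,p)_a\ \text{ is exact if $\tau$ spans and $a+m>d$.}
\end{equation}

We begin with two lemmas. The first is a variant of the partition complex \cite{AY}, and it holds over any field of characteristic $2$.

\begin{lemma}\label{lem:res}
Let $\Delta$ be a $(d-1)$-sphere and let $1\le\nu\le d$. Suppose that $K(\tau,p)_\delta$ is exact for all faces $\tau$ of size greater than $\nu$. Then $H_l(K(\Delta,p)_\delta)=0$ for $l<d-\nu$, and $H_{d-\nu}(K(\Delta,p)_\delta)$ is the cokernel of the map
\[
\bigoplus_{|\sigma|=\nu-1}(R_\sigma)_\delta\longrightarrow\bigoplus_{|\rho|=\nu}(R_\rho)_\delta
\]
whose components are the quotient maps for $\sigma\subset\rho$.
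\end{lemma}

\begin{proof}
The inclusions of faces give a sequence of chain complexes
\[
0\to K(\emptyset,p)\to\bigoplus_{|\tau|=1}K(\tau,p)\to\cdots\to\bigoplus_{|\tau|=d}K(\tau,p)\to K(\Delta,p)\to0.
\]
The coefficients of a fixed $e_\sigma$ form the reduced cochain complex of $\lk(\sigma)$ over $R$, followed by evaluation on the fundamental class. So the sequence is exact. In the resulting spectral sequence, $H_h(K(\tau,p)_\delta)$ contributes to $H_{d-|\tau|+h}(K(\Delta,p)_\delta)$, and only faces with $|\tau|\le\nu$ contribute. The lowest total degree is therefore $d-\nu$. It occurs only in the corner $|\tau|=\nu$, $h=0$, where the $E^2$-term is the stated cokernel and all later differentials vanish.
\end{proof}

The second is Smith's inequality; compare \cite[Chapter III]{Bredon}.

\begin{lemma}\label{lem:smith}
Let $C$ be a finite-dimensional chain complex over $\field$, in nonnegative degrees, with an involution $\alpha$. Put $N=1+\alpha$, and suppose that $\ker N=\im N$ on $C_l$ for all $l\ge1$. Let $T$ be the dimension of $\ker N/\im N$ on $C_0$. Then $\sum_l\dim H_l(C)\ge T$.
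\end{lemma}

\begin{proof}
Let $Z=\ker N$ and $B=\im N$. These are subcomplexes, $B\subseteq Z$, and $Z/B$ lives in degree zero. Thus $\sum_l\dim H_l(Z)=T+\sum_l\dim H_l(B)$. The exact sequence $0\to Z\to C\to B\to0$ gives $\dim H_l(Z)\le\dim H_l(C)+\dim H_{l+1}(B)$. Now sum over $l$.
\end{proof}

We also need the Lefschetz property for generic configurations. It is a form of the anisotropy theorem of Papadakis and Petrotou \cite{PP} with parameters on the moment curve; see \cite{AHKKS,AH}. We include a proof of the version we use. Both the Parseval--Rayleigh identity and the method of differentiating it come from this circle of ideas.

\begin{proposition}\label{prop:generic}
Let $\Delta$ be a $(d-1)$-sphere, let $1\le a\le d$, and let $m=d+2-a$. The following hold for all configurations $p$ in a dense open subset of $S_1^V$.
\begin{enumerate}
\item If $d=2a-1$ or $d=2a-2$, then $\Delta$ has no nonzero $a$-stress.
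\item If $d\ge2a-1$, then $H_l(K(\Delta,p)_a)=0$ for $l\ne a$. In particular, the space of $a$-stresses has dimension $g_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $d=2a-1$, so that $m=a+1$. Let $\Sigma$ be the suspension of $\Delta$, with apices $w_+$ and $w_-$. Take an indeterminate $\xi_v$ for each vertex of $\Sigma$ and let $F=\field(\xi_v)$. By semicontinuity, it suffices to prove part 1 over $F$ for $p_v=(1,\xi_v,\dots,\xi_v^a)$. Write $[\sigma]=\prod_{\{u,v\}\subseteq\sigma}(\xi_u+\xi_v)$, and set
\[
\theta_i=\sum_v\xi_v^i\,x_v,\qquad A=F[\Sigma]/(\theta_0,\dots,\theta_{2a-1}).
\]
We use the following standard facts; see \cite[Section 2]{AH}. The ring $A$ is a Poincar\'e duality algebra with $\dim A_a=h_a(\Sigma)$. There is an isomorphism $\Vol:A_{2a}\to F$ with $\Vol(x_G)=1/[G]$ for every facet $G$. Every monomial is, in $A$, a combination of squarefree monomials whose supports contain its support.

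For $u\in A_a$ put $\omega_u(\sigma)=[\sigma]\Vol(ux_\sigma)$. Let $\tau$ be a face of size $a-1$ and let $0\le i\le a$. The form $\theta=\sum_v\xi_v^i\prod_{w\in\tau}(\xi_v+\xi_w)\,x_v$ vanishes in $A$, so
\[
0=[\tau]\Vol(ux_\tau\theta)=\sum_{v\in\lk(\tau)}\omega_u(\tau\cup v)\,\xi_v^i .
\]
Hence $\omega_u$ is an $a$-stress on $\Sigma$. The map $u\mapsto\omega_u$ is injective by duality. By \eqref{eq:span} and Lemma \ref{lem:res} with $\nu=a$, the complex $K(\Sigma,p)_a$ has homology only in degree $a$, and its Euler characteristic shows that this homology has dimension $h_a(\Sigma)$. So every $a$-stress on $\Sigma$ is some $\omega_u$.

Now let $\omega_u$ be supported on $\Delta$. Then $x_{w_+}u=x_{w_-}u=0$ by duality. The ring $A/(x_{w_-})$ is an Artinian reduction of $F[\Delta]$, and multiplication by $x_{w_+}$ maps it to $A$. This map is nonzero on the one-dimensional socle, hence injective. Thus $u\in(x_{w_-})$, and so $u^2=0$.

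Let $\Theta=\theta_0\cdots\theta_{2a-1}$, and let $\langle x^\beta\rangle Q$ denote the coefficient of $x^\beta$ in a polynomial $Q$. For every form $Q$ of degree $2a$,
\begin{equation}\label{eq:parseval}
\Vol(Q)=\sum_{|\beta|=2a}\Vol(x^\beta)^2\,\langle x^{2\beta}\rangle(Q\Theta).
\end{equation}
Indeed, the right side is linear in $Q$ and vanishes on the Stanley--Reisner ideal. It vanishes on multiples of $\theta_i$, because for any form $Q'$ of degree $4a-2$,
\[
\sum_\beta\Vol(x^\beta)^2\langle x^{2\beta}\rangle(\theta_i^2Q')
=\sum_{\gamma}\Vol(\theta_ix^{\gamma})^2\langle x^{2\gamma}\rangle Q'=0.
\]
Finally, at $Q=x_G$ it equals $[G]^{-2}\langle x_G\rangle\Theta=1/[G]$. This proves \eqref{eq:parseval}. Taking $Q=u^2$, we get
\begin{equation}\label{eq:square}
0=\sum_{|\gamma|=a}c_\gamma\Vol(ux^\gamma)^2,\qquad\text{where } c_\gamma=\langle x^{2\gamma}\rangle\Theta .
\end{equation}

Fix a face $\sigma$ of size $a$ and apply $\prod_{v\in\sigma}\partial/\partial\xi_v$, which is linear over squares. A term of $c_\gamma$ assigns the exponents $0,\dots,2a-1$ to vertices, with $2\gamma_v$ of them going to $v$. The term survives only if the $a$ odd exponents go to the $a$ vertices of $\sigma$, one to each. This forces $x^\gamma=x_\sigma$. The derivative of that $c_\gamma$ is the square of the Vandermonde determinant in the $\xi_v^2$, $v\in\sigma$, which is $[\sigma]^4$. So \eqref{eq:square} gives $\Vol(ux_\sigma)=0$ for all $\sigma$, and $\omega_u=0$.

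If $d=2a-2$ and $\omega$ is an $a$-stress, then $\sigma\mapsto\omega(\sigma\cup v)$ is an $(a-1)$-stress on the $(2a-4)$-sphere $\lk(v)$, with the same $m=a$. It vanishes by the previous case. This completes part 1.

For part 2, we may assume that any $m$ of the $p_v$ are independent. Lemma \ref{lem:res} with $\nu=m-1$ shows that $H_l=0$ for $l<a-1$, and that $H_{a-1}$ is the cokernel of
\[
\phi:\bigoplus_{|\sigma|=m-2}(S_\sigma)_a\to\bigoplus_{|\rho|=m-1}(S_\rho)_a .
\]
If $d=2a-1$, then $g_a=0$, so part 1 and \eqref{eq:euler} give $H_{a-1}=0$. For larger $d$ we use induction. The part of $\phi$ indexed by faces containing a vertex $v$ is the same map for $\lk(v)$ over the ring $S/(p_v)$. It is onto for generic $p$ and every $v$, so $\phi$ is onto.
\end{proof}

As in the Gr\"unbaum--Kalai--Sarkaria inequality (see \cite{AH}), the absence of stresses implies sparsity.

\begin{corollary}\label{cor:sparse}
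Let $\mathcal R$ be a non-empty family of faces of size $k+1$ in a $(2k-1)$-sphere. Then some face of size $k$ lies in at least one and at most $k(k+1)$ members of $\mathcal R$.
\end{corollary}

\begin{proof}
Choose a vertex $v$ of some member. Let $\mathcal R_v=\{\rho\setminus v:v\in\rho\in\mathcal R\}$, and let $\mathcal T$ be the family of all $(k-1)$-element subsets of members of $\mathcal R_v$. For $m=k+1$ and generic $p$, the $(2k-2)$-sphere $\lk(v)$ has no nonzero $k$-stress. Counting equations gives $|\mathcal R_v|\le(k+1)|\mathcal T|$. Each member of $\mathcal R_v$ contains $k$ members of $\mathcal T$, so some $\tau\in\mathcal T$ lies in at most $k(k+1)$ members of $\mathcal R_v$. The face $\tau\cup v$ has the required property.
\end{proof}

\section{Stresses in families}

From now on $\Delta$ is a cs $(d-1)$-sphere. Fix $s\ge1$ and $a$ with $1\le a\le d/2+1$, and put $m=d+2-a$. Let $R=S[t_0,\dots,t_s]$, with $\deg z_i=(1,0)$ and $\deg t_i=(0,1)$. Let $\alpha$ be the involution of $R$ that sends $t_1$ to $t_1+t_0$ and fixes the other variables.

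Choose a set $V^+$ containing one vertex from each antipodal pair. For $v\in V^+$ choose $q_{v,0},\dots,q_{v,s}\in S_1$, and set
\[
P_v=\sum_{i=0}^st_i\,q_{v,i},\qquad P_{-v}=\alpha(P_v)=P_v+t_0\,q_{v,1}.
\]
The rule $\varphi e_\sigma\mapsto\alpha(\varphi)e_{-\sigma}$ defines an involution of $K(\Delta,P)$. For $e\ge0$ we study the complex
\[
C^{e}:=K(\Delta,P)_{(a,e)},\qquad
C^e_l=\bigoplus_{|\sigma|=l}S_{a-l}\otimes\field[t_0,\dots,t_s]_{e-l}.
\]
Let $\tau_e$ be the coefficient of $x^e$ in $(1-x^2)^{-1}(1-x)^{-(s-1)}$.

\begin{lemma}\label{lem:lower}
We have $\sum_l\dim H_l(C^e)\ge\binom{d+1}{a}\tau_e$.
\end{lemma}

\begin{proof}
Since $\sigma\neq-\sigma$ for $\sigma\ne\emptyset$, Lemma \ref{lem:smith} applies. The invariants of $\field[t_0,t_1]$ form the ring $\field[t_0,t_1^2+t_0t_1]$. So on $\field[t_0,t_1]_i$ the kernel of $N$ has dimension $\lfloor i/2\rfloor+1$ and the image has dimension $\lceil i/2\rceil$. Their quotient has dimension $1$ for even $i$ and $0$ for odd $i$. Tensoring with $S_a\otimes\field[t_2,\dots,t_s]$ gives $T=\binom{d+1}{a}\tau_e$.
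\end{proof}

Evaluating $P$ at a point $y\in\PP^s$ gives a configuration $p^y$, defined up to a scalar. For $i\ge1$, let $Y_i$ be the set of $y$ for which some face of size $m+i-1$ fails to span. Let $Y_i'$ be the set of $y$ for which at least two such faces fail to span. Below, a subset of $\PP^s$ of codimension greater than $s$ is understood to be empty.

\begin{lemma}\label{lem:choice}
For a generic choice of $q=(q_{v,i})$ the following hold.
\begin{enumerate}
\item For generic $y$, the configuration $p^y$ lies in the open set of Proposition \ref{prop:generic}.
\item For all $i\ge1$, $Y_i$ has codimension at least $i$, and $Y'_i$ has codimension at least $i+1$.
\item The set of $y$ for which the vectors of some face of size $m-1$ are dependent has codimension at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y_0\ne0$, the linear map $q\mapsto p^y$ is onto $S_1^V$. This gives part 1. If $y_0=0$, the map is onto the space of configurations with $p_{-v}=p_v$. As no face contains an antipodal pair, in both cases the vectors on any one face are unconstrained.

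Among $m\times(m+i-1)$ matrices, those of rank less than $m$ form an irreducible variety of codimension $i$. Two different faces of this size define different subvarieties of $S_1^V$, whose intersection therefore has codimension at least $i+1$. Now count dimensions in the set of pairs $(q,y)$. For generic $q$, the sets $Y_i$ and $Y_i'$ have codimension at least $i$ and $i+1$, respectively, in $\{y_0\ne0\}$. Also, $Y_i$ meets the hyperplane $\{y_0=0\}$ in a set of codimension at least $i$ in that hyperplane. Since $Y'_i\subseteq Y_i$, part 2 follows. Part 3 follows in the same way, because the $m\times(m-1)$ matrices of deficient rank have codimension $2$.
\end{proof}

We fix such a choice of $q$. The forms $P_v$ define a complex $\mathcal K$ of vector bundles on $\PP^s$, with
\[
\mathcal K_l=\bigoplus_{|\sigma|=l}S_{a-l}\otimes\OO(-l).
\]
Its fiber at $y$ is $K(\Delta,p^y)_a$, and the global sections of $\mathcal K(e)$ form $C^e$. If $e\ge a-s$, then $e-l\ge -s$ for all $l\le a$, so the terms of $\mathcal K(e)$ have no higher cohomology.

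The next two propositions are the heart of the paper.

\begin{proposition}\label{prop:vanish}
If $d\ge2a-1$ and $e\ge a-s$, then $H_l(C^e)=0$ for all $l<a-s$.
\end{proposition}

\begin{proof}
Let $\mathcal H_l$ be the homology sheaves of $\mathcal K$. We claim that the support of $\mathcal H_{a-i}$ has codimension at least $i$, for $0\le i\le a$. This sheaf vanishes near any point at which the fiber of $\mathcal K$ has no homology in degree $a-i$. The claim is trivial for $i=0$, and for $i=1$ it follows from Proposition \ref{prop:generic}(2) and Lemma \ref{lem:choice}(1).

Let $i\ge2$ and $y\notin Y_i\cup Y'_{i-1}$. Put $\nu=m+i-2$, so that $d-\nu=a-i$. At $y$, every face of size greater than $\nu$ spans. By \eqref{eq:span} and Lemma \ref{lem:res}, the homology of the fiber in degree $a-i$ is the cokernel of
\[
\bigoplus_{|\sigma|=\nu-1}(S_\sigma)_a\to\bigoplus_{|\rho|=\nu}(S_\rho)_a.
\]
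A summand $(S_\rho)_a$ is zero if $\rho$ spans, so at most one summand on the right is nonzero. It is a quotient of $(S_\sigma)_a$ for any $\sigma\subset\rho$. Hence the cokernel vanishes, and the claim follows from Lemma \ref{lem:choice}(2).

The homology of $C^e$ is the hyperhomology of $\mathcal K(e)$. In the corresponding spectral sequence, $H^c(\PP^s,\mathcal H_{a-i}(e))$ contributes to $H_{a-i-c}(C^e)$. By the claim, this group vanishes unless $c\le s-i$. So it contributes only in degrees at least $a-s$.
\end{proof}

To reach the middle degree we must take $a>(d+1)/2$. Then the general fiber of $\mathcal K$ has homology in degree $a-1$, and the dimension count no longer suffices. We use sparsity instead.

\begin{proposition}\label{prop:middle}
Let $d=2k$, $a=k+1$, $s=1$, and $e=k^2(k+1)$. Then $H_l(C^e)=0$ for all $l\ne k$.
\end{proposition}

\begin{proof}
Here $m=k+1$. A cycle in $C^e_{k+1}$ evaluates to a $(k+1)$-stress at every $y$. This stress vanishes for generic $y$ by Proposition \ref{prop:generic}(1). So $H_{k+1}(C^e)=0$.

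By Lemma \ref{lem:choice}, $Y_2$ is empty. Thus for a face $\tau$ of size at least $k+2$, the analog of $\mathcal K$ for the simplex on $\tau$ is exact in every fiber. After twisting by $\OO(e)$ its terms have no higher cohomology, so $K(\tau,P)_{(a,e)}$ is exact. By Lemma \ref{lem:res} with $\nu=k+1$, it remains to show that
\[
\phi:\bigoplus_{|\sigma|=k}(R_\sigma)_{(a,e)}\to\bigoplus_{|\rho|=k+1}(R_\rho)_{(a,e)}
\]
is onto.

Let $\sigma$ be a face of size $k$. By Lemma \ref{lem:choice}(3), the $P_v$ with $v\in\sigma$ span a subbundle $\OO(-1)^k$ of $S_1\otimes\OO$. The quotient is $\OO(k)$, and the quotient map is $x\mapsto\det\big((P_v)_{v\in\sigma},x\big)$. The Koszul complex of $\sigma$ in $z$-degree $a'$ therefore resolves $\OO(a'k)$. Taking sections gives
\[
(R_\sigma)_{(a',e')}\cong\field[t_0,t_1]_{a'k+e'}\qquad\text{whenever } e'\ge a'-1 .
\]
If $\rho=\sigma\cup v$, then under these isomorphisms $P_v$ acts as multiplication by $D_\rho=\det(P_w)_{w\in\rho}$, a binary form of degree $k+1$. Applying this in degrees $(a,e)$ and $(a-1,e-1)$, we identify the map $(R_\sigma)_{(a,e)}\to(R_\rho)_{(a,e)}$ with
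\[
\field[t_0,t_1]_{n}\to\big(\field[t_0,t_1]/(D_\rho)\big)_n,\qquad n=ak+e=k(k+1)^2 .
\]
The forms $D_\rho$ are nonzero because $Y_1\ne\PP^1$, and they are pairwise coprime because $Y_1'$ is empty. Any $k(k+1)$ of them have total degree $n$. So, by interpolation, $(R_\sigma)_{(a,e)}$ maps onto the direct sum of the $(R_\rho)_{(a,e)}$ over any set of at most $k(k+1)$ faces $\rho\supset\sigma$.

Suppose that a nonzero functional $(\lambda_\rho)$ vanishes on the image of $\phi$. Apply Corollary \ref{cor:sparse} to $\mathcal R=\{\rho:\lambda_\rho\ne0\}$, and let $\sigma$ be the face it provides. The summand of $\sigma$ maps onto the direct sum of the summands of those $\rho\in\mathcal R$ that contain $\sigma$. This forces $\lambda_\rho=0$ for these $\rho$, a contradiction.
\end{proof}

\section{Proof of the theorems}

It remains to compute Euler characteristics. For $s=1$ and $e\ge a-1$, write $e+1-l=(e+1-a)+(a-l)$ and use $(a-l)\binom{d+1-l}{a-l}=m\binom{d+1-l}{a-1-l}$. Together with \eqref{eq:g}, this gives
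\begin{equation}\label{eq:line}
\sum_l(-1)^{a-1-l}\dim H_l(C^e)=m\,g_{a-1}-(e+1-a)\,g_a .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Put $a=\lceil d/2\rceil$ and $s=a-j\ge1$. Then $d\ge2a-1$, and $r:=d+1-2j$ equals $2s$ if $d$ is odd and $2s+1$ if $d$ is even.

Suppose first that $s\ge2$, and take $e=j$. The complex $C^j$ has no terms in degrees above $j$. By Proposition \ref{prop:vanish}, it has no homology in degrees below $j$. Hence
\[
\dim H_j(C^j)=\sum_{l=0}^j(-1)^{j-l}\binom{d+1-l}{a-l}\binom{a-l}{j-l}f_{l-1}=\binom{d+1-j}{s}\,g_j .
\]
Since $\binom{d+1}{a}\binom aj=\binom{d+1}{j}\binom{d+1-j}{s}$, Lemma \ref{lem:lower} yields
\begin{equation}\label{eq:explicit}
g_j\ \ge\ \binom{d+1}{j}\,\tau_j\Big/\binom aj .
\end{equation}
From the generating function, $\tau_j+\tau_{j-1}=\binom{a-1}{j}=\frac sa\binom aj$. Moreover,
\[
\tau_j=\sum_{i\text{ even},\ 0\le i\le j}\binom{j-i+s-2}{s-2},
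\]
and a termwise comparison shows that $\tau_{j-1}\le\frac{j}{a-2}\,\tau_j$. It follows that $\tau_j\ge\frac{a-2}{a+j-2}\cdot\frac sa\binom aj$. Substituting this in \eqref{eq:explicit} and using $d+1\ge2a$, we obtain
\[
\frac{g_j}{b_j}\ \ge\ \frac{2s}{r}\cdot\frac{a-2}{a+j-2}.
\]
The second factor is at least $1/2$, because $a-2\ge j$. The first is $1$ for odd $d$ and at least $4/5$ for even $d$. Both factors are $1-O(j/d)$.

Now suppose that $s=1$. Let $e$ be the even member of $\{j,j+1\}$, so that $\tau_e=1$. By Proposition \ref{prop:vanish}, $C^e$ has homology only in degrees $j$ and $j+1$. If $e=j$, then $C^e_{j+1}=0$. If $e=j+1$, the cycles in $C^e_{j+1}$ have constant coefficients and are stresses for every $p^y$. So in both cases $\dim H_{j+1}(C^e)\le(e-j)g_{j+1}$ by Proposition \ref{prop:generic}(2). Combining this with \eqref{eq:line} and Lemma \ref{lem:lower}, we get
\begin{equation}\label{eq:s1}
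(d+1-j)\,g_j+g_{j+1}\ \ge\ \binom{d+1}{j+1}.
\end{equation}

If $d=2j+1$, then $g_{j+1}=0$, and so $g_j\ge\frac1{j+2}\binom{2j+2}{j+1}=b_j$.

If $d=2j+2$, we may assume that $g_j\le\binom dj$. The $g$-vector of a sphere is an $M$-sequence \cite{Adi,PP,APP,KX}, so Macaulay's bound gives $g_{j+1}\le\frac{d+1}{j+1}g_j$. Then \eqref{eq:s1} implies
\[
\frac{g_j}{b_j}\ \ge\ \frac{(j+3)(2j+3)}{3(j^2+6j+6)}\ \ge\ \frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:middle}]
Take $a$, $s$, and $e$ as in Proposition \ref{prop:middle}. Then $m=k+1$ and $g_{k+1}=-g_k$. By that proposition and \eqref{eq:line},
\[
\sum_l\dim H_l(C^e)=\dim H_k(C^e)=(k+1)g_k+(e-k)g_k=(e+1)g_k .
\]
As $e=k^2(k+1)$ is even, $\tau_e=1$. Lemma \ref{lem:lower} now gives $(k^3+k^2+1)\,g_k\ge\binom{2k+1}{k}$.
\end{proof}

We close with two comments on Conjecture \ref{conj}. First, the last proof works for any even $e\geq k$ with $H_{k-1}(C^e)=0$. Establishing this vanishing for $e=2k$ would prove the conjecture in the middle degree.

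Second, the exact constant carries combinatorial content of its own. Let $\mathcal F$ be a maximal intersecting family of subsets of a $(d+1)$-element set, and let $\mathcal F_j$ consist of its members of size $j$. The sets outside $\mathcal F$ form a self-dual simplicial complex. Its Bier sphere is a cs $(d-1)$-sphere with $g_j=\binom{d+1}{j}-2|\mathcal F_j|$; see \cite{BPSZ}. For these spheres, the inequality $g_j\ge b_j$ says that $|\mathcal F_j|\le\binom d{j-1}$, which is the Erd\H{o}s--Ko--Rado theorem.

\end{document}
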